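\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathsf{l}}
\newcommand{\sR}{\mathsf{r}}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title{The Liu--Willems conjecture for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Willems conjectured that a simple module of a finite group in characteristic $p$ is projective as soon as its class in the Grothendieck group is an integral combination of projectives. We prove this for $S_n$ and odd $p$, with at most one possible exception, which arises only if $n=pa(a+1)$ with $a\ge2$. We also reduce the conjecture for arbitrary finite groups to a slightly stronger statement about quasi-simple groups.
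\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p$. By a theorem of Brauer, the classes of the projective $kG$-modules span a subgroup $P(G)$ of $p$-power index in the Grothendieck group $R(G)$. Liu and Willems \cite{LW1} call the order of a simple module $D$ in $R(G)/P(G)$ its \emph{Hilbert divisor}. It is the least common denominator of the column of the inverse Cartan matrix indexed by $D$. They conjectured that it equals $1$ only if $D$ is projective. Equivalently, an irreducible Brauer character whose extension by zero is a generalized character should have defect zero. The conjecture is studied further in \cite{LW2}, and is one of the main problems in the list \cite{LWZ}.

It is known for $p$-solvable groups \cite{LW1} and for $2$-blocks with abelian defect groups \cite{XZZ}. It is also immediate for any $D$ whose dimension is not divisible by $|G|_p$, and this is how the second result is proved. However, non-projective simple modules can have dimension divisible by $|G|_p$. For symmetric groups neither the dimensions of the simple modules nor the Cartan matrices are known in general, and we are not aware of an earlier result on the conjecture for their blocks of large weight.

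In this paper we show that if $p$ is odd, then the conjecture holds for every simple $kS_n$-module $D^\lambda$, except possibly when $n=pa(a+1)$ for some $a\ge2$ and $\lambda$ is the single partition
\begin{equation}\label{eqn: lambda a}
\lambda(a)=\bigl(ap+1,\ ap+1-(p-1),\ \dots,\ a+p,\ a^{p-1},\ (a-1)^{p-1},\ \dots,\ 1^{p-1}\bigr)
\end{equation}
(Theorem~\ref{thm: main}). In particular it holds for all non-principal blocks, and for the whole of $S_n$ when $p\nmid n$. We also show that it holds for any finite group whose simple sections satisfy a form of it that takes automorphisms into account (Theorem~\ref{thm: reduction}). This falls short of the full conjecture. Even for symmetric groups we leave open the modules $D^{\lambda(a)}$ with $a\ge2$, and for $p=2$ we treat only Rouquier blocks.

The proof for $S_n$ has two parts. For a Rouquier block, a theorem of Turner \cite{T} describes the Grothendieck group in terms of symmetric functions. We write down a homomorphism from this group to the symmetric functions over $\Q$ which takes integral values on projectives. A simple module is sent to a product of plethystic transforms of simple characters of general linear groups. These characters are unknown too, but their highest weights are enough to show that the product is not integral.

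For other blocks we use Kleshchev's branching rules, which turn a counterexample into further counterexamples of the same or smaller weight. Moving a question about simple modules towards Rouquier blocks in this way is a familiar strategy; see in particular the work of Geranios, Kleshchev, Morotti and Muth on self-extensions \cite{GKMM}. What we need is a complete list of the places where the process stops. For odd $p$ these turn out to be the Rouquier blocks and the partitions $\lambda(a)$. Since $\lambda(a)$ cannot be reached from any other partition, our ignorance about $D^{\lambda(a)}$ affects no other module.

\subsection{Notation}
Fix a prime $p$. Let $\cO$ be the valuation ring of $\overline{\Q}_p$, with valuation $v$ and residue field $k$. For a polynomial $f$ over $\overline{\Q}_p$ we let $v(f)$ be the least valuation of a coefficient, so that $v(fg)=v(f)+v(g)$ by Gauss's lemma.

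Brauer characters take values in $\cO$, and we identify an element of $R(G)$ with its Brauer character. We call the elements of $P(G)$ \emph{virtually projective}. We write $\IBr(G)$ for the set of irreducible Brauer characters, and call such a character \emph{projective} if the corresponding simple module is. If $\beta\in R(G)$ and $X$ is a set of $p$-regular elements, we put
\[m_G(\beta,X)=\frac1{|G|}\sum_{x\in X}\beta(x).\]

We write $S^\lambda$ for the Specht module of a partition $\lambda$, and $D^\lambda$ for its simple head when $\lambda$ is $p$-regular. The conjugate of $\lambda$ is $\lambda'$.

Let $\Lambda=\Z[h_1,h_2,\dots]$ be the ring of symmetric functions \cite{M}, with Schur functions $s_\lambda$, power sums $\pi_j$, and the involution $\omega$ taking $s_\lambda$ to $s_{\lambda'}$. The valuation $v$ on $\Lambda_\Q=\Q[h_1,h_2,\dots]$ can be computed in any $\Z$-basis of $\Lambda$. We write $L_\nu\in\Lambda$ for the character of the simple polynomial representation of $\GL_m(k)$ of highest weight $\nu$, for $m\ge|\nu|$.

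Finally, for integers $s\le t$ we put $[t]=\{j\in\Z: j\le t\}$ and $(s,t]=[t]\setminus[s]$.

\section{Virtually projective Brauer characters}\label{sec: general}

We start with two lemmas about arbitrary finite groups. The first is standard.

\begin{lem}\label{lem: integrality}
Let $\beta\in P(G)$. Then $\beta(g)/|C_G(g)|\in\cO$ for every $p$-regular $g$. Hence $m_G(\beta,X)\in\cO$ for every union $X$ of $p$-regular conjugacy classes, and $|G|_p$ divides $\beta(1)$.
\end{lem}

\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of $C_G(g)$. Each eigenspace of $g$ on a projective module is a free $kQ$-module, so its dimension is divisible by $|Q|$.
\end{proof}

\begin{lem}\label{lem: Clifford}
Let $\beta\in\IBr(G)$ be virtually projective, let $N$ be a normal subgroup of $G$, and let $\theta$ be an irreducible constituent of $\beta|_N$, with stabiliser $T$. There are a central extension $T^*$ of $T/N$ by a $p'$-group and a virtually projective $\psi\in\IBr(T^*)$ with the following properties.
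\begin{enumerate}
\item We have $\beta|_N=\psi(1)\sum_{g\in T\backslash G}\theta^g$.
\item If $\theta$ and $\psi$ are projective, then so is $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Clifford theory as in \cite[Chapter 8]{N}. There is a central extension $\hat T$ of $T$ by a cyclic $p'$-group, containing $N$ as a normal subgroup, such that $\theta$ extends to some $\hat\theta\in\IBr(\hat T)$. Put $T^*=\hat T/N$.

For $N\le U\le\hat T$, the map $\eta\mapsto\hat\theta|_U\,\eta$ is a bijection from $\IBr(U/N)$ to the set of irreducible Brauer characters of $U$ lying over $\theta$. Define $c_U:R(U)\to R(U/N)$ by sending $\hat\theta|_U\,\eta$ to $\eta$, and all other irreducible Brauer characters to $0$. As $\theta$ is $\hat T$-stable, the projection formula gives
\[c_{\hat T}\circ\Ind_U^{\hat T}=\Ind_{U/N}^{T^*}\circ\, c_U .\]
By Brauer's induction theorem \cite[Theorem 39]{S}, $P(\hat T)$ is spanned by modules induced from $p'$-subgroups $K$. Such a module is induced from $U=NK$, and $U/N$ is a $p'$-group. Thus $c_{\hat T}$ maps $P(\hat T)$ into $P(T^*)$.

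By the Clifford correspondence, $\beta=\Ind_T^G(\hat\theta\psi)$ for some $\psi\in\IBr(T^*)$, and $\hat\theta\psi$ is the only constituent of $\beta|_T$ lying over $\theta$, with multiplicity one. This gives (1). Restriction to $T$ and inflation to $\hat T$ preserve projectives, so $\psi=c_{\hat T}(\beta|_T)$ is virtually projective.

If $\psi$ is projective, then the module $\hat\theta\otimes\psi$ is a summand of $\hat\theta\otimes\Ind_N^{\hat T}k=\Ind_N^{\hat T}\theta$. This gives (2).
\end{proof}

\section{Rouquier blocks}\label{sec: Rouquier}

Here we prove the conjecture for Rouquier blocks, for every prime $p$.

\subsection{The abacus}
For a partition $\lambda$ and $m\in\Z$, the $m$-th \emph{runner} of $\lambda$ is
\[R_m=\{j\in\Z:\ m+pj=\lambda_i-i\text{ for some }i\ge1\}.\]
Thus $R_{m+p}=R_m-1$, and any $p$ consecutive runners determine $\lambda$. The \emph{level} of a runner $R$ is the integer $t$ for which $R\setminus[t]$ and $[t]\setminus R$ have the same size. We call $R$ \emph{flat} if $R=[t]$.

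Each runner $R$ encodes a partition, in which $j\in R$ contributes the part $\#\{i<j:i\notin R\}$. The \emph{weight} $w(\lambda)$ is the total size of the partitions encoded by $p$ consecutive runners. Two partitions lie in the same block if and only if they have the same weight and the same levels. For $p$-regular $\lambda$, the module $D^\lambda$ is projective if and only if $w(\lambda)=0$, that is, if and only if all runners are flat.

A block of weight $w\ge1$ is a \emph{Rouquier block} if it has $p$ consecutive runners whose levels $t_0,\dots,t_{p-1}$ satisfy $t_{i+1}-t_i\ge w-1$. For $\lambda$ in such a block we write $\lambda^0,\dots,\lambda^{p-1}$ for the partitions encoded by these runners. Then $\lambda$ is $p$-regular if and only if $\lambda^0$ is empty.

\subsection{Decomposition numbers}
Let $\mathcal M=\Lambda^{\otimes p}$, in alphabets $X_0,\dots,X_{p-1}$, and let $\mathcal N=\Lambda^{\otimes(p-1)}$, in alphabets $Y_1,\dots,Y_{p-1}$. Let $Y_0$ and $Y_p$ be empty. Define a graded ring homomorphism $d:\mathcal M\to\mathcal N$ by
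\[d\bigl(\pi_j(X_i)\bigr)=\pi_j(Y_i)+(-1)^{j-1}\pi_j(Y_{i+1}).\]
The matrix of $d$ in the bases of products of Schur functions consists of the sums of products of Littlewood--Richardson coefficients found by Leclerc--Miyachi \cite{LM} and Chuang--Tan \cite{CT}. Turner showed that the decomposition matrix of a Rouquier block is this matrix multiplied by tensor products of decomposition matrices of Schur algebras. In our notation his result reads as follows.

\begin{thm}[{\cite[Theorem 132]{T}}]\label{thm: Turner}
The Grothendieck group of a Rouquier block of weight $w$ can be identified with the degree $w$ part $\mathcal N_w$ of $\mathcal N$ in such a way that
\[[S^\lambda]=d\Bigl(\prod_{i=0}^{p-1}s_{\lambda^i}(X_i)\Bigr),\qquad [D^\mu]=\prod_{i=1}^{p-1}\bigl(\omega L_{(\mu^i)'}\bigr)(Y_i).\]
\end{thm}

For $c\in\Q$, let $f\mapsto f^{[c]}$ be the ring endomorphism of $\Lambda_\Q$ which multiplies every $\pi_j$ by $c$. It commutes with $\omega$.

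\begin{lem}\label{lem: plethysm}
If $\nu$ is non-empty and $i$ is an integer prime to $p$, then $v\bigl(L_\nu^{[i/p]}\bigr)<0$.
\end{lem}

\begin{proof}
Let $F$ be the endomorphism of $\Lambda_\Q$ raising each variable to the $p$-th power. It preserves $v$, as one sees in the monomial basis. It commutes with $f\mapsto f^{[c]}$, since $F(\pi_j)=\pi_{pj}$. Frobenius twists of simple modules are simple, so $L_{p\nu}=F(L_\nu)$. We may therefore assume that some part of $\nu$ is prime to $p$.

Put $H(z)=\sum_n h_nz^n=\prod_m(1-x_mz)^{-1}$. Then $H(z)^{[c]}=H(z)^c$, so $f\mapsto f^{[c]}$ preserves $\Lambda\otimes\Z_{(p)}$ whenever $c\in\Z_{(p)}$. If $v(L_\nu^{[i/p]})\ge0$, it follows that $g=L_\nu^{[1/p]}$ lies in $\Lambda\otimes\Z_{(p)}$. Now
\[H(z)^p\equiv\prod_m(1-x_m^pz^p)^{-1}\pmod p.\]
So modulo $p$, the function $L_\nu=g^{[p]}$ involves only monomials all of whose exponents are divisible by $p$. But the monomial $x^\nu$ has coefficient $1$ in $L_\nu$, a contradiction.
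\end{proof}

\begin{prop}\label{prop: Rouquier}
No simple module in a Rouquier block of positive weight is virtually projective.
\end{prop}

\begin{proof}
Give $\mathcal M$ and $\mathcal N$ the inner products for which the products of Schur functions are orthonormal. The adjoint $d^*$ of $d$ is the ring homomorphism given by the transposed substitution,
\[d^*\bigl(\pi_j(Y_i)\bigr)=\pi_j(X_i)+(-1)^{j-1}\pi_j(X_{i-1}).\]
Let $(u_\mu)$ be the $\Z$-basis of $\mathcal N_w$ dual to $([D^\mu])$. By Brauer reciprocity and Theorem~\ref{thm: Turner}, the projective cover of $D^\mu$ has class
\[\sum_\lambda[S^\lambda:D^\mu]\,[S^\lambda]=dd^*(u_\mu).\]
So the virtually projective classes in the block are the elements of $dd^*(\mathcal N_w)$. Explicitly,
\begin{equation}\label{eqn: Cartan}
dd^*\bigl(\pi_j(Y_i)\bigr)=2\pi_j(Y_i)-(-1)^j\bigl(\pi_j(Y_{i-1})+\pi_j(Y_{i+1})\bigr).
\end{equation}

Define a ring homomorphism $\tau:\mathcal N\to\Lambda_\Q$ by
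\[\tau\bigl(\pi_j(Y_i)\bigr)=(-1)^{ij}\,\frac ip\,\pi_j\qquad(1\le i\le p-1).\]
By \eqref{eqn: Cartan}, the homomorphism $\tau dd^*$ sends $\pi_j(Y_i)$ to $0$ for $i\le p-2$, and sends $\pi_j(Y_{p-1})$ to $(-1)^{(p-1)j}\pi_j$. It therefore maps $\mathcal N$ into $\Lambda$. Thus $\tau$ takes integral values on virtually projective classes.

On the other hand,
\[\tau([D^\mu])=\pm\,\omega\Bigl(\prod_{i=1}^{p-1}L_{(\mu^i)'}^{[i/p]}\Bigr).\]
The factors with $\mu^i$ empty are equal to $1$. There is at least one other factor, and each of the others has negative valuation by Lemma~\ref{lem: plethysm}. By Gauss's lemma, $\tau([D^\mu])\notin\Lambda$.
\end{proof}

\begin{rem}
The proposition is sharp. Take $w=p^s$, with $\mu^1=(1^w)$ and the other $\mu^i$ empty. Then $[D^\mu]=\pm\pi_w(Y_1)$. The matrix in \eqref{eqn: Cartan} has determinant $p$, so $p[D^\mu]$ is virtually projective. Hence the Hilbert divisor $p$ occurs in blocks of arbitrarily large defect.
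\end{rem}

\section{Branching and terminal partitions}\label{sec: branching}

This section contains the combinatorial part of the argument. We first recall the modular branching rules, in the language of the abacus.

A \emph{wall} of $\lambda$ is a pair $(L,R)=(R_{m-1},R_m)$ of adjacent runners. Read the integers $j$ in increasing order, writing $\sL$ when $j\in L\setminus R$ and $\sR$ when $j\in R\setminus L$. This is the \emph{word} of the wall. Repeatedly cancelling adjacent pairs $\sR\sL$ leaves a word $\sL^{\varphi}\sR^{\varepsilon}$. The letters that remain correspond to the $\varphi$ conormal and the $\varepsilon$ normal nodes of residue $m$.

There are two \emph{moves} at this wall. The \emph{left move} transfers the $\varepsilon$ uncancelled elements of $R\setminus L$ from $R$ to $L$. The \emph{right move} transfers the $\varphi$ uncancelled elements of $L\setminus R$ from $L$ to $R$. A move is \emph{non-trivial} if it transfers at least one element.

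\begin{thm}[{\cite[\S11.2]{K}}]\label{thm: branching}
Let $\lambda$ be $p$-regular, and let $\mu$ be obtained from it by a move. Then $\mu$ is $p$-regular, and there is an exact functor, a direct summand of restriction or of induction, which takes $D^\lambda$ to $D^\mu$. If $\lambda$ is non-empty, then it has a wall with $\varepsilon>0$.
\end{thm}

The functors are the divided powers $e_m^{(\varepsilon)}$ and $f_m^{(\varphi)}$. They take projectives to projectives, which gives the first part of the next lemma.

\begin{lem}\label{lem: moves}
Let $\mu$ be obtained from a $p$-regular partition $\lambda$ by a move at a wall with reduced word $\sL^\varphi\sR^\varepsilon$.
\begin{enumerate}
\item If $D^\lambda$ is virtually projective, then so is $D^\mu$.
\item We have $w(\mu)=w(\lambda)-\varepsilon\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Only (2) remains. Let $s$ and $t$ be the levels of $L$ and $R$, so that $s-t=\varphi-\varepsilon$. Transferring elements between $L$ and $R$ does not change $w+\binom{s+1}2+\binom{t+1}2$. The two moves replace $(s,t)$ by $(s+\varepsilon,t-\varepsilon)$ and by $(s-\varphi,t+\varphi)$. Each increases the sum of the two binomial coefficients by $\varepsilon\varphi$.
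\end{proof}

Call a move \emph{neutral} if $\varepsilon\varphi=0$. A non-trivial neutral move is undone by the opposite move at the same wall, so neutral moves generate an equivalence relation on $p$-regular partitions. If one of two adjacent runners contains the other, then exchanging them is a neutral move.

\begin{defn}
A $p$-regular partition of weight $w>0$ is \emph{terminal} if every wall of every partition equivalent to it has $\varepsilon\varphi\in\{0,w\}$.
\end{defn}

For $a\ge1$, let $\lambda(a)$ be the partition which has $p$ consecutive runners
\[[a+1],\ \dots,\ [a+1],\ \ [0]\cup(a+1,2a+1].\]
Its parts are $a+1+s(p-1)$ for $1\le s\le a$, together with $p-1$ copies of each of $a,\dots,1$. So it is the partition \eqref{eqn: lambda a}. It has size $pa(a+1)$ and weight $a(a+1)$.

\begin{lem}\label{lem: isolated}
No non-trivial move produces $\lambda(a)$.
\end{lem}

\begin{proof}
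After a non-trivial move, exactly one of $\varepsilon$ and $\varphi$ is zero at the wall concerned. The word of each wall of $\lambda(a)$ is $\sL^{a+1}\sR^a$, or $\sR^a\sL^a$, or empty. In the first case $\varepsilon$ and $\varphi$ are both positive, and in the others both are zero.
\end{proof}

\begin{prop}\label{prop: terminal}
Suppose that $p\ge3$. Then every terminal partition is equivalent either to a partition in a Rouquier block or to some $\lambda(a)$.
\end{prop}

\begin{proof}
Let $\lambda$ be terminal of weight $w$. We replace $\lambda$ freely by equivalent partitions.

Non-trivial left moves decrease the size, and by Theorem~\ref{thm: branching} one is always available. So after finitely many neutral left moves we reach a wall with $\varepsilon\varphi>0$, and hence with $\varepsilon\varphi=w$. Put $a=\varepsilon$, $b=\varphi$ and $K=a+b$, so that $w=ab$.

The left move at this wall makes every runner flat. So no letters of its word were cancelled, its $K$ letters come from consecutive integers, and the runners not involved in the move were already flat. After shifting the index of the wall by a multiple of $p$, it is the pair $([b],X)$, where
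\[X=[0]\cup(b,K].\]
Thus $\lambda$ has consecutive runners
\begin{equation}\label{eqn: shape}
[t_{p-1}],\ \dots,\ [t_1],\ X,\ [t_{p-1}-1],
\end{equation}
with $t_1=b$. We make three observations about terminal partitions of the shape \eqref{eqn: shape}, for arbitrary $t_1,\dots,t_{p-1}$.
\begin{enumerate}
\item[(i)] Adjacent flat runners may be exchanged, so the $t_i$ may be permuted.
\item[(ii)] If $t\le0$ or $t\ge K$, then $[t]$ and $X$ are nested and may be exchanged. This replaces $t$ by $t+1$ in the list of the $t_i$, and the operation can be reversed.
\item[(iii)] If $0<t_i<K$, then $t_i=b$. Indeed, for $0<t<K$ the wall $([t],X)$ has word $\sL^{\min(t,b)}\sR^{K-\max(t,b)}$, so $0<\varepsilon\varphi<ab$ unless $t=b$.
\end{enumerate}

Suppose first that $b=1$. By (iii), each $t_i$ is at most $1$ or at least $K$. By (ii), the former can be lowered and the latter raised as far as we like. We can thus make the levels of $p$ consecutive runners pairwise far apart. These runners are then nested, and we can sort them by level. The result lies in a Rouquier block.

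Suppose from now on that $b\ge2$. No $t_i$ is at most $0$, since by (ii) we could raise it to $1$, contradicting (iii). So each $t_i$ is either equal to $b$ or at least $K$, and $t_1=b$.

If some $t_i\ge K$, then by (i) and (ii) we may assume that $t_{p-1}=K$. We then have consecutive runners $[b]$, $X$, $[K-1]$. The wall $(X,[K-1])$ has word $\sR^b\sL$. Its left move is neutral, and replaces $X$ by $X'=[b-1]\cup(b,K]$. Since $p\ge3$, this move does not affect the runner $[b]$. The wall $([b],X')$ has word $\sL\sR^a$, so $\varepsilon\varphi=a$. As $0<a<ab$, this is a contradiction. Hence all the $t_i$ are equal to $b$.

If $a=b-1$, then our partition is $\lambda(a)$. Otherwise, consider the wall $(X,[b-1])$, whose word is $\sR^{b-1}\sL^a$. There are two cases. In each of them we make a neutral move at this wall, which again leaves the runner $[b]$ to the left of $X$ unchanged.
\begin{enumerate}
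\item \emph{We have $a>b-1$.} The right move replaces $X$ by $X'=[0]\cup(b,2b-1]$. The wall $([b],X')$ has word $\sL^b\sR^{b-1}$, and $0<b(b-1)<ab$.
\item \emph{We have $a<b-1$.} The left move replaces $X$ by $X'=[b-1-a]\cup(b,K]$. The wall $([b],X')$ has word $\sL^{a+1}\sR^a$, and $0<a(a+1)<ab$.
\end{enumerate}
Both contradict the assumption that $\lambda$ is terminal.
\end{proof}

\section{The Liu--Willems conjecture}\label{sec: LW}

We can now prove our two theorems. In our terminology, the conjecture of \cite{LW1} is the following.

\begin{conj}\label{conj: LW}
If $G$ is a finite group and $\beta\in\IBr(G)$ is virtually projective, then $\beta$ is projective.
\end{conj}

\begin{thm}\label{thm: main}
Let $p$ be odd, and let $\lambda$ be a $p$-regular partition which is not of the form $\lambda(a)$ with $a\ge2$. If $D^\lambda$ is virtually projective, then it is projective.
\end{thm}

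\begin{proof}
We first dispose of $\lambda(1)=(p+1,1^{p-1})$. By Peel's results on hook partitions \cite{P}, $D^{\lambda(1)}$ is the $(p-1)$-st exterior power of $D^{(2p-1,1)}$. Its dimension $\binom{2p-2}{p-1}$ is not divisible by $p^2=|S_{2p}|_p$. By Lemma~\ref{lem: integrality} it is not virtually projective.

Now suppose that the theorem is false, and choose a counterexample $\lambda$, of any size, whose weight $w>0$ is as small as possible. We have just seen that $\lambda$ is not $\lambda(a)$ for any $a\ge1$. Let $\mu$ be obtained from $\lambda$ by a sequence of moves. Then $D^\mu$ is virtually projective by Lemma~\ref{lem: moves}(1), and $\mu$ is not of the form $\lambda(a)$ by Lemma~\ref{lem: isolated}. By minimality, $w(\mu)$ is $w$ or $0$.

It follows from Lemma~\ref{lem: moves}(2) that $\lambda$ is terminal. By Proposition~\ref{prop: terminal}, some such $\mu$ lies in a Rouquier block of weight $w$. This contradicts Proposition~\ref{prop: Rouquier}.
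\end{proof}

\begin{cor}
Let $p$ be odd. Conjecture~\ref{conj: LW} holds for every non-principal block of every symmetric group. It holds for $S_n$ whenever $n$ is not of the form $pa(a+1)$ with $a\ge2$.
\end{cor}

\begin{proof}
The partition $\lambda(a)$ has size $pa(a+1)$ and weight $a(a+1)$, so it lies in the principal block.
\end{proof}

\begin{rem}
For odd $p$, the first module left open is $D^{(7,5,2^2,1^2)}$, with $p=3$ and $n=18$. For $p=2$, Proposition~\ref{prop: terminal} is false. The partitions $(4,3,1)$, $(5,3,1)$ and $(5,3,2,1)$ form a terminal equivalence class of weight $4$, and it is of neither kind.
\end{rem}

We turn to arbitrary finite groups.

\begin{defn}
A non-abelian simple group $S$ is \emph{good} for $p$ if the following holds. Let $L$ be a quasi-simple group with $L/Z(L)\cong S$ and $p\nmid|Z(L)|$, and let $\theta\in\IBr(L)$ be non-projective. Then there is a set $X$ of $p$-regular elements of $L$, stable under all automorphisms of $L$ that are trivial on $Z(L)$, such that $m_L(\theta,X)\notin\cO$.
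\end{defn}

By Lemma~\ref{lem: integrality}, this condition implies Conjecture~\ref{conj: LW} for $L$. It is vacuous if $p\nmid|S|$. It holds for $\theta$, with $X=\{1\}$, whenever $|L|_p$ does not divide $\theta(1)$.

\begin{thm}\label{thm: reduction}
Let $p$ be any prime. If every non-abelian simple section of $G$ is good for $p$, then Conjecture~\ref{conj: LW} holds for $G$.
\end{thm}

\begin{proof}
Put $Z=Z(G)$. We argue by induction on $|G:Z|$. Let $\beta\in\IBr(G)$ be virtually projective.

If $p$ divided $|Z|$, then by Lemma~\ref{lem: integrality} all values of $\beta$ would lie in $p\cO$. This is impossible, because the trace function of a simple $kG$-module is non-zero. So $Z$ is a $p'$-group, and we are done if $G=Z$.

Otherwise let $N/Z$ be a minimal normal subgroup of $G/Z$, and take $\theta$, $T$, $T^*$ and $\psi$ as in Lemma~\ref{lem: Clifford}. The non-abelian simple sections of $T^*$ are sections of $G$, and $|T^*:Z(T^*)|\le|T:N|<|G:Z|$. By induction $\psi$ is projective, so $\psi(1)/|T:N|$ is a unit of $\cO$. By Lemma~\ref{lem: Clifford}(2), it is enough to show that $\theta$ is projective.

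If $X$ is a $G$-stable set of $p$-regular elements of $N$, then Lemma~\ref{lem: Clifford}(1) gives
\[m_G(\beta,X)=\frac{\psi(1)}{|T:N|}\,m_N(\theta,X).\]
By Lemma~\ref{lem: integrality} we deduce that
\begin{equation}\label{eqn: stable sets}
m_N(\theta,X)\in\cO\qquad\text{for all such }X.
\end{equation}
There are two cases.

\emph{(1) The group $N/Z$ is abelian.} Then $N$ is nilpotent, so $\theta(1)$ is prime to $p$. Taking $X=\{1\}$ in \eqref{eqn: stable sets} shows that $N$ is a $p'$-group. So $\theta$ is projective.

\emph{(2) The group $N/Z$ is not abelian.} Then $N$ is a central product $ZL_1\cdots L_r$, where the $L_i$ are quasi-simple, have centres contained in $Z$, and are permuted transitively by $G$. The map $Z\times L_1\times\dots\times L_r\to N$ has kernel of order prime to $p$. It pulls $\theta$ back to a product $\zeta\times\theta_1\times\dots\times\theta_r$ of irreducible Brauer characters.

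Identify each $L_i$ with $L=L_1$ by conjugation by an element of $G$. Let $A$ be the group of automorphisms of $L$ that are trivial on $Z(L)$. Then $G$ acts on $L_1\times\dots\times L_r=L^r$ through $A\wr S_r$. Let $X_1,\dots,X_m$ be the orbits of $A$ on the $p$-regular elements of $L$, and consider the linear forms
\[f_i=\sum_{j=1}^m m_L(\theta_i,X_j)\,z_j\qquad(1\le i\le r)\]
in indeterminates $z_j$. The coefficient of $z_1^{\alpha_1}\cdots z_m^{\alpha_m}$ in $f_1\cdots f_r$ is
\[\frac1{|L|^r}\sum_{(x_1,\dots,x_r)\in\Omega}\theta(x_1\cdots x_r),\]
where $\Omega$ is the set of tuples of $p$-regular elements having exactly $\alpha_j$ entries in $X_j$ for each $j$.

The set $\Omega$ is $G$-stable. So the number of its elements with a given product is a $G$-invariant function on $N$, supported on $p$-regular elements. Since $|L|^r/|N|$ is a unit of $\cO$, it follows from \eqref{eqn: stable sets} that the coefficient lies in $\cO$. By Gauss's lemma, $\sum_iv(f_i)\ge0$.

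If $\theta_i$ is projective, then the orbit $\{1\}$ shows that $v(f_i)\le0$. If it is not, then $v(f_i)<0$, because $L/Z(L)$ is good. Hence every $\theta_i$ is projective, and so is $\theta$.
\end{proof}

\begin{cor}\label{cor: sections}
Let $p\ge5$. Suppose that every non-abelian simple section of $G$ either has cyclic Sylow $p$-subgroups or is of Lie type in characteristic $p$. Then Conjecture~\ref{conj: LW} holds for $G$. In particular, it holds for all finite subgroups of $\GL_n(\overline{\mathbb F}_p)$ once $p$ is sufficiently large in terms of $n$.
\end{cor}

\begin{proof}
We check that $|L|_p$ does not divide $\theta(1)$ when $\theta$ is not projective. In a block with cyclic defect group, every irreducible Brauer character has height zero \cite{D}. For groups of Lie type in characteristic $p$, Steinberg's restriction and tensor product theorems and Weyl's dimension formula show that every simple module other than the Steinberg module has dimension less than $|L|_p$; see \cite{H}. So Theorem~\ref{thm: reduction} applies.

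For the last statement we use the theorem of Larsen and Pink \cite{LP}. It shows that a non-abelian composition factor of a finite subgroup of $\GL_n(\overline{\mathbb F}_p)$ is either of Lie type in characteristic $p$ or of order bounded in terms of $n$.
\end{proof}

\end{document}
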